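\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\std}{\alpha_{\mathrm{std}}}

\title{A fractional linear contactomorphism without translated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Cant's theorem that Sandon's conjecture fails on
  $(S^{2n-1},\std)$ for $n>1$. The counterexample is one fractional linear map
  with integer coefficients, and the triangle inequality shows that it has no
  translated points.
\end{abstract}

\maketitle

\section{Introduction}
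\label{sec:intro}

Let $Y$ be a closed manifold carrying a contact form $\alpha$. Each
coorientation preserving contactomorphism $\varphi$ of $Y$ has a
\emph{scaling factor} $g:Y\to\R$, defined by $\varphi^{*}\alpha=e^{g}\alpha$.
Following \cite{San12,San13}, one calls $z\in Y$ a \emph{translated point} of
$\varphi$ if $g(z)=0$ and the points $z$ and $\varphi(z)$ belong to the same
Reeb orbit.

Sandon conjectured in \cite{San13} that such a point exists whenever $\varphi$
is contact isotopic to the identity. Cant \cite{Can} disproved this on the
standard sphere $S^{2n-1}\subset\C^{n}$, for every $n>1$. We prove his theorem
in the following explicit form.

\begin{theorem}\label{theorem:main}
  For every $n>1$, the formula
  \begin{equation}\label{eq:example}
    \varphi(z_{1},\dots,z_{n})
    =\frac{(7z_{2},\ 25z_{1}+24,\ 7z_{3},\ \dots,\ 7z_{n})}{24z_{1}+25}
  \end{equation}
  defines a contactomorphism of $S^{2n-1}$ which is contact isotopic to the
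  identity and has no translated points with respect to $\std$.
\end{theorem}

When $n=2$ the entries $7z_{3},\dots,7z_{n}$ are absent. Notation is fixed in
\S\ref{sec:sphere}, and the proof consists of one inequality
(\S\ref{sec:proof}) and one identity (\S\ref{sec:construction}). It uses no
result from the papers discussed below.

\begin{remark}
  Translated points do exist under various extra hypotheses: for instance when
  $Y$ has an exact filling with non-zero Rabinowitz Floer homology \cite{AM},
  when $Y$ is Liouville fillable and $\varphi$ has small oscillation norm
  \cite{She}, and when $Y$ is a standard lens space other than the sphere
  \cite{All}. They also exist on the circle, so $n>1$ is necessary; see
  \cite{Can}. Further contactomorphisms without translated points are obtained
  from open books in \cite{HS} and \cite{Hed}.
\end{remark}

\begin{remark}
  The proof in \cite{Can} starts from the automorphisms $\psi_{t}$ of the ball
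  which we use in \S\ref{sec:construction}. The formula for them is credited
  there to Shelukhin and to \cite[Remark 8.2]{EKP}. Cant conjugates one of
  these maps so that its repelling and attracting points lie on different Reeb
  orbits. He then estimates the scaling factors of its iterates, and shows that
  for a high iterate the set $\Sigma=\{g=0\}$ and its image are close to these
  two points.

  The work closest to ours is that of Cant and Hedicke \cite{CH}, and the idea
  of composing with a strict contactomorphism, in place of conjugating, is
  theirs. They solve for the flow of a height function, which is $\psi_{t}$ in
  other coordinates, and find $\Sigma$ by integrating along its trajectories.
  For large times $\Sigma$ and its image lie in small neighbourhoods of two
  antipodal points, and a strict contactomorphism then moves one neighbourhood
  off the Reeb orbits through the other. They also cut off the flow to obtain a
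  sharp bound on the oscillation norm, a refinement which we do not address.

  The simplification made here is as follows. We read off the scaling factor
  from a classical identity for automorphisms of the ball
  \cite[Theorem 2.2.2]{Rud}, which we verify directly, and we take the strict
  contactomorphism to be the exchange of two coordinates. A translated point
  must then satisfy $\abs{z_{1}}=\abs{z_{2}}$, which is immediately
  contradictory. No iteration, differential equation, limit or choice of
  neighbourhoods is needed, and the image of $\Sigma$ never has to be located.
\end{remark}

\section{The standard form and its Reeb flow}
\label{sec:sphere}

Write $z_{j}=x_{j}+iy_{j}$ and $\rho(z)=\abs{z}^{2}-1$, so that
$S^{2n-1}=\{\rho=0\}$ and $\partial\rho=\sum\bar{z}_{j}\,\d z_{j}$. The
standard contact form is the restriction to the sphere of
\begin{equation*}
  \std=\sum_{j=1}^{n}(x_{j}\,\d y_{j}-y_{j}\,\d x_{j})
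  =\operatorname{Im}\partial\rho .
\end{equation*}
Unitary maps preserve this form. Its Reeb flow is $z\mapsto e^{i\theta}z$, so
$\abs{z_{1}}$ is constant along Reeb orbits.

\section{Proof of the theorem}
\label{sec:proof}

Only two features of \eqref{eq:example} matter: its first coordinate and its
scaling factor.

\begin{lemma}\label{lemma:criterion}
  Put $D(z)=(24z_{1}+25)/7$. A contactomorphism $\varphi$ of $S^{2n-1}$ whose
  first coordinate is $z_{2}/D$, and which satisfies
  $\varphi^{*}\std=\abs{D}^{-2}\std$, has no translated points.
\end{lemma}

\begin{proof}
  Suppose that $z$ is a translated point. Then $\abs{D(z)}=1$, so
  \begin{equation*}
    7=\abs{24z_{1}+25}\ge 25-24\abs{z_{1}},
    \quad\text{that is,}\quad \abs{z_{1}}\ge 3/4 .
  \end{equation*}
  Since $z$ and $\varphi(z)$ lie on one Reeb orbit, their first coordinates
  have the same modulus: $\abs{z_{1}}=\abs{z_{2}/D(z)}=\abs{z_{2}}$. Hence
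  $1\ge\abs{z_{1}}^{2}+\abs{z_{2}}^{2}\ge 9/8$, which is absurd.
\end{proof}

It remains to check that \eqref{eq:example} is a contactomorphism with this
scaling factor, and to join it to the identity.

\section{Constructing the contactomorphism}
\label{sec:construction}

\begin{prop}\label{prop:boost}
  For $t\in\R$ put $c=\cosh t$, $s=\sinh t$ and $D_{t}(z)=sz_{1}+c$. Then
  \begin{equation*}
    \psi_{t}(z)=\frac{(cz_{1}+s,\ z_{2},\ \dots,\ z_{n})}{D_{t}(z)}
  \end{equation*}
  is a diffeomorphism of $S^{2n-1}$, and
  $\psi_{t}^{*}\std=\abs{D_{t}}^{-2}\std$.
\end{prop}

\begin{proof}
  As $c>\abs{s}$, the map $\psi_{t}$ is holomorphic near the closed unit ball.
  From $c^{2}-s^{2}=1$ we get
  $\abs{cz_{1}+s}^{2}-\abs{sz_{1}+c}^{2}=\abs{z_{1}}^{2}-1$, and therefore
  \begin{equation}\label{eq:identity}
    \rho\circ\psi_{t}=\abs{D_{t}}^{-2}\rho .
  \end{equation}
  Thus $\psi_{t}$ maps the sphere to itself. Its inverse is $\psi_{-t}$,
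  because $w=\psi_{t}(z)$ satisfies $c-sw_{1}=1/D_{t}(z)$ and
  $cw_{1}-s=z_{1}/D_{t}(z)$.

  Pullback by a holomorphic map commutes with $\partial$, so applying
  $\partial$ to \eqref{eq:identity} gives
  \begin{equation*}
    \psi_{t}^{*}\partial\rho
    =\abs{D_{t}}^{-2}\partial\rho+\rho\,\partial\bigl(\abs{D_{t}}^{-2}\bigr).
  \end{equation*}
  The last term vanishes on the sphere, and taking imaginary parts finishes the
  proof.
\end{proof}

Let $\kappa$ be the unitary map which exchanges $z_{1}$ and $z_{2}$, and let
$T=\log 7$. Then $\cosh T=25/7$ and $\sinh T=24/7$, so $D_{T}=D$ and the map
\eqref{eq:example} is $\varphi=\kappa\circ\psi_{T}$. Since $\kappa$ preserves
$\std$, Proposition \ref{prop:boost} shows that $\varphi$ satisfies the
hypotheses of Lemma \ref{lemma:criterion}, so it has no translated points.
Finally, $U(n)$ is connected, so there is a smooth path $\kappa_{\tau}$,
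$\tau\in[0,1]$, of unitary maps from the identity to $\kappa$. Then
$\kappa_{\tau}\circ\psi_{\tau T}$ is a contact isotopy from the identity to
$\varphi$. This proves Theorem \ref{theorem:main}.\qed

\begin{remark}
  The value $T=\log 7$ was chosen to make the coefficients integers. In
  general, for $t>0$, the map $\kappa\circ\psi_{t}$ has a translated point if
  and only if $c\le 3$. Indeed, arguing as in Lemma \ref{lemma:criterion}, a
  translated point satisfies
  \begin{equation*}
    \frac{1}{2}\ge\abs{z_{1}}^{2}\ge\frac{(c-1)^{2}}{s^{2}}=\frac{c-1}{c+1},
  \end{equation*}
  which forces $c\le 3$. Conversely, if $c\le 3$ then
  $c-s/\sqrt{2}\le 1\le c+s/\sqrt{2}$, so some $z_{1}$ of modulus $1/\sqrt{2}$
  has $\abs{sz_{1}+c}=1$. Then $\abs{cz_{1}+s}=\abs{z_{1}}$, and we can write
  $cz_{1}+s=\mu^{2}z_{1}$ with $\abs{\mu}=1$. The point
  $z=(z_{1},\mu z_{1},0,\dots,0)$ is sent to $\mu z/D_{t}(z)$, so it is a
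  translated point.
\end{remark}

\end{document}
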